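\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=27mm,top=25mm,bottom=25mm]{geometry}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[unicode,hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{itemsep=0.3em,topsep=0.4em}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tp}{\mathsf T}
\DeclareMathOperator{\tr}{tr}

\title{Avoiding two cycles in Avoider--Enforcer games\\ with bias below $2n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $(1:b)$ Avoider--Enforcer games on $E(K_n)$ for large $n$, under both the strict and the monotone rules. We show that if $b\ge1.94n$, then Avoider can finish with at most one cycle. The best previous bound, due to Forcan, was $6n$. We also show that if $b\le1.07n$, then Enforcer can force a $K_t$-minor for any fixed $t$. This improves the bound $0.59n$ of Clemens, Ehrenm\"uller, Person, and Tran for the non-planarity game. The thresholds for two cycles, non-planarity and fixed complete minors of order at least four are thus determined within a factor of $1.82$, and they are larger than the value $n$ predicted by random play.
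\end{abstract}

\section{Introduction}

An Avoider--Enforcer game is specified by a finite board and a family of its subsets, the \textit{losing sets}. Avoider and Enforcer take turns claiming free elements until none is left, and Avoider starts. Enforcer wins if Avoider ends up owning a whole losing set, and Avoider wins otherwise. These games are the mis\`ere counterpart of Maker--Breaker games. Both kinds are treated in the books~\cite{beck2008,hefetz2014}.

The biased $(1:b)$ game comes in two versions. In the \textit{strict} game~\cite{hefetz2007}, a move consists of exactly one element for Avoider and exactly $b$ for Enforcer. In the \textit{monotone} game~\cite{hefetz2010}, these numbers are only lower bounds. In both versions, Enforcer takes the rest of the board when it has fewer than $b$ free elements.

Our board is $E(K_n)$. Hefetz et al.~\cite{hefetz2008} proved that Avoider can stay planar if $b>2n^{5/4}$. Clemens et al.~\cite{clemens2015} proved that, for large $n$ and $b\ge200n\ln n$, he can finish with at most one cycle, and they asked whether a linear bias suffices. Forcan~\cite{forcan2026} recently showed that $b\ge6n$ is enough for every $n\ge2$. In the other direction, Enforcer can force large complete minors in the strict game if $b\le(1/2-\varepsilon)n$~\cite{hefetz2008,krivelevich2017}, and a non-planar graph in both games if $b\le0.59n$~\cite{clemens2015}.

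We improve the bounds for both players.

\begin{theorem}\label{thm:main}
Let $n$ be sufficiently large and let $b\ge1.94n$. Under the strict as well as the monotone rules, Avoider can play the $(1:b)$ game on $E(K_n)$ so that none of his moves before the last one creates a cycle, and his final graph has at most one cycle.
\end{theorem}

\begin{theorem}\label{thm:enforcer}
Fix $t\ge4$. Let $n$ be sufficiently large and let $1\le b\le1.07n$. Under the strict as well as the monotone rules, Enforcer can play the $(1:b)$ game on $E(K_n)$ so that Avoider's final graph has a $K_t$-minor. In particular, he can force two cycles, and he can force a non-planar graph.
\end{theorem}

A graph with at most one cycle is planar and has no $K_4$-minor. So in the two-cycle game, the non-planarity game and the $K_t$-minor game with $t\ge4$, the winner can change only between $1.07n$ and $1.94n$. If both players play at random, the threshold for non-planarity and for $K_t$-minors is $(1+o(1))n$, and this is also the threshold in the Waiter--Client versions of these games~\cite{hkt2014}. It is therefore natural to guess that $b\ge(1+o(1))n$ is the optimal form of Theorem~\ref{thm:main}. Theorem~\ref{thm:enforcer} disproves this. We have not determined the optimal constant, and we do not expect either of our constants to be sharp.

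Both proofs use potential functions in the tradition of Erd\H{o}s and Selfridge~\cite{es1973}. Avoider's potential counts closed walks, much as Client's potential in~\cite{bhkl2016,hkt2014} counts cycles. The difficulty is that Enforcer may hit one walk several times in one move. In the general criterion of Bednarska-Bzd\k{e}ga~\cite{bb2014}, such overlaps cost a factor equal to the size of the largest losing set. We show that here they cost only a factor of two. To get below $2n$, Avoider opens with a matching, as in~\cite{clemens2015}. His last rounds are handled by a weighted form of Forcan's argument. Theorem~\ref{thm:main} is proved in Sections~\ref{sec:positions}--\ref{sec:finish}, and Theorem~\ref{thm:enforcer} in Sections~\ref{sec:enforcer} and~\ref{sec:enforcerproof}.

\subsection{Notation}

We follow the notation of~\cite{forcan2026}. Avoider's graph $A$ has the full vertex set $V=V(K_n)$, and $F$ is the set of free edges. A \textit{round} is a move of Avoider together with Enforcer's reply. Unless stated otherwise, a \textit{position} is a pair $(A,F)$ with Avoider to move. The subscript $+$ marks the value of a quantity one round later.

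We write $\Id$ for the identity matrix, $\rho(M)$ for the spectral radius of a matrix $M$, and $\|M\|$ for its Frobenius norm. Inequalities between matrices are entrywise. Throughout, $n$ is sufficiently large.

\section{Component structure}
\label{sec:positions}

In Sections~\ref{sec:positions}--\ref{sec:finish} we fix
\begin{equation}
 b=\lceil1.94n\rceil,\qquad \lambda=\frac2b,\qquad \eta=10^{-5}.
 \label{eq:constants}
\end{equation}
We only assume that Enforcer claims at least $b$ edges in each move that does not end the game. This covers every larger bias and both sets of rules. Note that $1\le\lambda n\le2/1.94$ and $\lambda^2|F|<1$.

A \textit{configuration} is a partition $T_1,\ldots,T_m$ of $V$ together with a set $F$ of free edges. A position gives a configuration whose parts are the vertex sets of the components of $A$. A free edge is \textit{internal} if it lies inside a part, and \textit{external} otherwise. Let $I$ be the number of free internal edges, and put
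$$
 s_i=|T_i|,\qquad B=\sum_i s_i^2.
$$
For $i\ne j$, let $f_{ij}$ be the number of free edges joining $T_i$ to $T_j$. Let $f_{ii}$ be twice the number of free edges inside $T_i$. Then $f_{ij}\le s_is_j$ for all $i,j$. Define a symmetric $m\times m$ matrix $X$ by
\begin{equation}
 X_{ij}=\lambda(f_{ij}+\eta s_is_j).
 \label{eq:X}
\end{equation}
The small second term will let us control the sizes of the parts.

The configuration is \textit{subcritical} if $\rho(X)<1$. By the Perron--Frobenius theorem, this holds if and only if $\Id-X$ is positive definite. In that case let
$$
 R=X+X^2+\cdots=(\Id-X)^{-1}-\Id.
$$
For an edge $e$ joining $T_i$ to $T_j$, we write $X_e=X_{ij}$ and $R_e=R_{ij}$.

\subsection{Avoider's strategy}
\label{subsec:strategy}

Put $\alpha=\sqrt{\eta/320}$ and $\varepsilon=\alpha^2/80$. A position is \textit{thin} if some union $H$ of components meets every free external edge and satisfies
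$$
 \sum_{T_i\subseteq H}s_i^2\le\varepsilon n.
$$
In particular, a position without free external edges is thin.

Avoider takes one edge per move and goes through three stages.
\begin{enumerate}[label=\textnormal{(\roman*)}]
 \item As long as some free edge joins two isolated vertices of $A$, he claims such an edge.
 \item Then, until the position is thin, he claims a free external edge $e$ with the smallest $R_e$.
 \item Once the position is thin, he fixes a set $H$ as above. He sets $\sigma(v)=1/\alpha$ for $v\in H$ and $\sigma(v)=\alpha$ for $v\notin H$. From then on, with $\sigma_i=\sum_{v\in T_i}\sigma(v)$, he claims a free edge between distinct components $T_i,T_j$ with the smallest product $\sigma_i\sigma_j$. If there is none, he claims an internal edge.
\end{enumerate}
We will see that all positions of stage~(ii) are subcritical, so the strategy is well defined.

\section{The potential function}
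\label{sec:potential}

\subsection{Definition}

For a nonnegative symmetric matrix $X$ with $\rho(X)<1$, let
$$
 \Theta(X)=-\ln\det(\Id-X)=\sum_{k\ge1}\frac{\tr X^k}{k}.
$$
We have $\Theta(X)=\tr X+\sum_\mu\bigl(-\ln(1-\mu)-\mu\bigr)$, where $\mu$ runs over the eigenvalues of $X$. Every term is nonnegative and $\rho(X)$ is an eigenvalue. Hence
\begin{equation}
 \Theta(X)\le5\quad\Longrightarrow\quad\rho(X)\le1-e^{-6}.
 \label{eq:gap}
\end{equation}
The potential of a subcritical configuration is
\begin{equation}
 \Psi=\Theta(X)-\lambda^2|F|.
 \label{eq:Psi}
\end{equation}

\subsection{The invariant}

Call a configuration \textit{good} if it is subcritical and $\Psi\le3.4$. This is the invariant of stage~(ii).

\begin{lemma}\label{lem:good}
There is an absolute constant $C\ge1$ such that every good configuration satisfies
\begin{equation}
 I\le0.85b,\qquad B\le\frac{4n}{\eta},\qquad
 \frac{\eta s_is_j}{n}\le R_{ij}\le\frac{Cs_is_j}{n}\quad\text{for all }i,j.
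 \label{eq:good}
\end{equation}
\end{lemma}

\begin{proof}
Since the $f_{ij}$ are integers, $\frac12\tr X^2\ge\frac12\lambda^2\sum_{i,j}f_{ij}=\lambda^2|F|$. Therefore
$$
 3.4\ge\Psi\ge\tr X=2\lambda I+\lambda\eta B,
$$
which gives the bounds on $I$ and $B$.

Next, $R_{ij}\ge X_{ij}\ge\eta s_is_j/n$. Since $X_{ij}\le2\lambda s_is_j$, row $i$ of $X$ has Euclidean norm at most $2\lambda s_i\sqrt B$. So for $k\ge2$,
$$
 (X^k)_{ij}\le4\lambda^2Bs_is_j\,\rho(X)^{k-2}.
$$
As $\Theta(X)<4.4$, we may apply \eqref{eq:gap} and get
$R_{ij}\le(2\lambda+4e^6\lambda^2B)s_is_j\le Cs_is_j/n$.
\end{proof}

The initial position is not subcritical, because $b<2(n-1)$. Stage~(i) repairs this.

\begin{lemma}\label{lem:matching}
If the game does not end during stage~\textnormal{(i)}, then the first position after that stage is subcritical and has $\Psi\le3.38$.
\end{lemma}

\begin{proof}
Put $c=1.94$ and $\kappa=2/c\ge\lambda n$. Avoider's graph is a matching with, say, $wn/2$ edges. We call its components \textit{singles} and \textit{pairs}. There are no free internal edges, and no free edges between two singles. Let $xn^2$ free edges join a single to a pair, and let $zn^2$ join two pairs. Enforcer has made $wn/2$ moves, so
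\begin{equation}
 x\le w(1-w),\qquad 2z\le w^2,\qquad 2x+2z\le1-cw.
 \label{eq:counts}
\end{equation}
We first ignore the term with $\eta$ in \eqref{eq:X}. Listing the singles first, write
$$
 X^0=\lambda(f_{ij})=\lambda\begin{pmatrix}0&M_1\\M_1^\tp&M_2\end{pmatrix},
 \qquad Y=\lambda M_2+\lambda^2M_1^\tp M_1.
$$
The matrix $\Id-Y$ is the Schur complement of the upper left block of $\Id-X^0$. The entries of $M_1$ are at most $2$ and those of $M_2$ are at most $4$. Hence $\|M_1\|^2\le2xn^2$ and $\|M_2\|^2\le8zn^2$. With $\omega=\sqrt{2z}\le w$, we obtain
$$
 \|Y\|\le2\kappa\omega+2\kappa^2x,\qquad \tr Y\le2\lambda^2xn^2.
$$

We claim that $\|Y\|\le\beta:=0.9839$. If $w\le0.2727$, then
$$
 \|Y\|\le2\kappa w+2\kappa^2w(1-w)\le\beta,
$$
as the middle expression increases on $[0,1/2]$. If $w\ge0.2727$, we use the last inequality in \eqref{eq:counts}. It implies $w\le1/c<1/\kappa$, and $2\kappa\omega-\kappa^2\omega^2$ increases for $\omega\le1/\kappa$. Since $\kappa^2c=2\kappa$,
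$$
 \|Y\|\le2\kappa\omega+\kappa^2(1-cw-\omega^2)
 \le2\kappa w+\kappa^2(1-cw-w^2)=\kappa^2(1-w^2)\le\beta.
$$

It follows that $\Id-Y$ and $\Id-X^0$ are positive definite and have the same determinant. Also $\tr Y^k\le\beta^k$ for $k\ge2$. Considering $w\le0.3$ and $w\ge0.3$ in \eqref{eq:counts}, we see that $x\le0.21$. Thus
\begin{align*}
 \Theta(X^0)-\lambda^2|F|
 &\le\tr Y-\ln(1-\beta)-\beta-\lambda^2xn^2\\
 &\le0.21\kappa^2-\ln(1-\beta)-\beta<3.37.
\end{align*}

Finally, $X=X^0+\lambda\eta ss^\tp$, where $s=(s_1,\ldots,s_m)^\tp$. By \eqref{eq:gap} and $B\le2n$,
$$
 q:=\lambda\eta\,s^\tp(\Id-X^0)^{-1}s\le2\kappa\eta e^6<0.009.
$$
So $\Id-X$ is positive definite, and $\Theta(X)=\Theta(X^0)-\ln(1-q)<\Theta(X^0)+0.01$.
\end{proof}

\section{Merging components and removing edges}
\label{sec:merge}

In this section and the next, $L$ is a constant, and the $O(\cdot)$ terms may depend on $L$. If a good configuration has parts of size at most $L$, then all entries of $R$ are $O(1/n)$ by Lemma~\ref{lem:good}.

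\begin{lemma}\label{lem:merge}
In a good configuration with parts of size at most $L$, merge two parts $T_i,T_j$ and leave $F$ unchanged. The result is subcritical, and $\Psi$ increases by $2R_{ij}+O(n^{-2})$.
\end{lemma}

\begin{proof}
The new matrix is $Q^\tp XQ$, where $Q$ is the $0$--$1$ matrix that assigns old parts to new parts. We have $QQ^\tp=\Id+E$, where $E_{ij}=E_{ji}=1$ and all other entries of $E$ are zero. So the new matrix has the same nonzero eigenvalues as $X(\Id+E)$. For $0\le\theta\le1$,
$$
 \frac{\det\bigl(\Id-X(\Id+\theta E)\bigr)}{\det(\Id-X)}
 =\det(\Id-\theta RE)=(1-\theta R_{ij})^2-\theta^2R_{ii}R_{jj}>0.
$$
The spectral radius of the nonnegative matrix $X(\Id+\theta E)$ is an eigenvalue and is continuous in $\theta$. Hence it never reaches $1$. Taking logarithms at $\theta=1$ gives the change in $\Psi$.
\end{proof}

Removing a free edge does not increase any entry of $X$ or $R$. If the edge is internal, then $\tr X$ drops by $2\lambda$. If it is external, then $\frac12\tr X^2$ drops by at least $\lambda^2$. Consequently,
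\begin{equation}
\begin{aligned}
 &\text{removing an internal edge lowers $\Psi$ by at least $2\lambda-\lambda^2$;}\\
 &\text{removing an external edge does not raise $\Psi$.}
\end{aligned}
\label{eq:easy}
\end{equation}

The next lemma is the main estimate. To first order, an external edge $e$ contributes $2\lambda R_e$ to $\Theta$. When up to $b$ edges are removed together, $\Theta$ drops by essentially at least half of the sum of these contributions.

\begin{lemma}\label{lem:remove}
In a good configuration with parts of size at most $L$, let $D$ be a set of at most $b$ free external edges. Removing $D$ lowers $\Psi$ by at least
$$
 \lambda\sum_{e\in D}(R_e-\lambda)-O(n^{-4/3}).
$$
\end{lemma}

\begin{proof}
Let $X-\Delta$ be the matrix after the removal. Then $0\le\Delta\le X$, the diagonal of $\Delta$ is zero, and the entries of $\Delta$ sum to $2\lambda|D|\le4$. Put $W=\lambda\sum_{e\in D}R_e$. We must show that $\Theta$ drops by at least $W-O(n^{-4/3})$.

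Let $G=\Id+R$ and $G_\theta=(\Id-X+\theta\Delta)^{-1}$ for $0\le\theta\le1$. The geometric series gives $0\le G_\theta\le G$, and so
$G_\theta=G-\theta G\Delta G_\theta\ge G-\theta G\Delta G$. Therefore
\begin{align}
 \Theta(X)-\Theta(X-\Delta)
 &=\int_0^1\tr(\Delta G_\theta)\,d\theta
 \ge\tr(\Delta G)-\tfrac12\tr(\Delta G\Delta G)\notag\\
 &=2W-\tfrac12\tr\Delta^2-\tr(\Delta R\Delta)-\tfrac12\tr(\Delta R\Delta R).
 \label{eq:expansion}
\end{align}
The last trace is $O(n^{-2})$. Since $\Delta\le X$,
\begin{equation}
 \tfrac12\tr\Delta^2\le\lambda\sum_{e\in D}X_e.
 \label{eq:square}
\end{equation}

It remains to bound $\tr(\Delta R\Delta)$. Let $\delta_i$ be the sum of row $i$ of $\Delta$, and call $T_i$ \textit{busy} if $\delta_i>n^{-1/3}$. We have $(\Delta R\Delta)_{ii}=O(\delta_i^2/n)$ and $\sum_i\delta_i\le4$. So the parts that are not busy contribute $O(n^{-4/3})$ in total. For a busy part we use $RX=R-X$ and get
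$$
 (\Delta R\Delta)_{ii}\le(\Delta RX)_{ii}=\sum_k\Delta_{ik}(R_{ik}-X_{ik}).
$$
When we sum over the busy parts, an edge $e\in D$ contributes $\lambda(R_e-X_e)\ge0$ for each endpoint in a busy part. There are at most $4n^{1/3}$ busy parts. Hence only $O(n^{2/3})$ edges are counted twice, and each contributes $O(n^{-2})$. Thus
\begin{equation}
 \tr(\Delta R\Delta)\le\lambda\sum_{e\in D}(R_e-X_e)+O(n^{-4/3}).
 \label{eq:adjacent}
\end{equation}
The right sides of \eqref{eq:square} and \eqref{eq:adjacent} add up to $W+O(n^{-4/3})$. Now \eqref{eq:expansion} gives the claim.
\end{proof}

\section{Preserving the invariant over a full round}
\label{sec:round}

\begin{lemma}\label{lem:round}
Consider a good position with components of size at most $L$. Suppose that Avoider claims a free external edge $e$ with the smallest $R_e$, and that Enforcer then claims at least $b$ edges. The new position is subcritical, and
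$$
 \Psi_+\le\Psi+O(n^{-4/3}).
$$
\end{lemma}

\begin{proof}
Put $p=R_e-\lambda$, so that $0\le p=O(1/n)$. We reach the new configuration in three steps.

First remove Enforcer's edges, keeping the old partition. Select $b$ of them, and let $D$ be the set of selected external edges. By the choice of $e$ and Lemma~\ref{lem:remove}, removing $D$ lowers $\Psi$ by at least $\lambda p|D|-O(n^{-4/3})$. By \eqref{eq:easy}, each selected internal edge lowers $\Psi$ by at least $2\lambda-\lambda^2\ge\lambda p$, and the remaining edges do not raise it. Since $\lambda b=2$, the total drop is at least $2p-O(n^{-4/3})$. By \eqref{eq:easy}, the configuration is still good, and $R_e$ has not increased.

Next merge the two parts joined by $e$. By Lemma~\ref{lem:merge}, this keeps the configuration subcritical and raises $\Psi$ by at most $2p+2\lambda+O(n^{-2})$.

Finally remove $e$, which is now internal. This lowers $\Psi$ by at least $2\lambda-\lambda^2$. The three changes add up to at most $O(n^{-4/3})$.
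\end{proof}

To apply Lemma~\ref{lem:round} repeatedly, we show that stage~(ii) ends while the components are still bounded.

\begin{lemma}\label{lem:thin}
Every position of stage~\textnormal{(ii)} is good. This includes the thin position at which the stage ends, if it is reached.
\end{lemma}

\begin{proof}
Define constants
$$
 J=\Bigl\lceil\frac8{\eta\varepsilon}\Bigr\rceil,\qquad
 L_0=2,\qquad L_{k+1}=\frac{4C}{\eta}L_k^2+1,\qquad L=L_J.
$$
Let $P_{-1}$ be the first position of the stage. For $0\le k<J$, let $P_k$ be the first position of the stage, if any, in which no free edge joins two distinct components of size at most $2L_k$. These positions occur in order, and some may coincide.

We claim that, up to and including $P_k$, all positions of the stage are good and have components of size at most $L_{k+1}$. At $P_{-1}$, the claim holds by Lemma~\ref{lem:matching}, and we use induction on the rounds. Before $P_k$, some free external edge $e'$ joins components of size at most $2L_k$. If Avoider joins $T_i$ to $T_j$, then \eqref{eq:good} gives
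$$
 \frac{\eta s_is_j}{n}\le R_{ij}\le R_{e'}\le\frac{4CL_k^2}{n}.
$$
So the new component has size $s_i+s_j\le s_is_j+1\le L_{k+1}$. The game has at most $n$ rounds. Hence Lemmas~\ref{lem:matching} and~\ref{lem:round} give $\Psi\le3.38+O(n^{-1/3})\le3.4$, which proves the claim.

It suffices to show that the stage does not continue past $P_{J-1}$. Suppose that $P_{J-1}$ is reached. The quantity $B$ never decreases and is at most $4n/\eta$ at $P_{J-1}$. So for some $0\le k<J$,
$$
 B(P_k)-B(P_{k-1})\le\frac{4n}{\eta J}\le\frac{\varepsilon n}{2}.
$$
Let $H$ be the union of the components of size greater than $2L_k$ at $P_k$. It meets every free external edge. A component of size $s$ in $H$ is a union of components of $P_{k-1}$, each of size at most $L_k<s/2$. Their squared sizes sum to at most $s^2/2$. Therefore
$$
 \sum_{T_i\subseteq H}s_i^2\le2\bigl(B(P_k)-B(P_{k-1})\bigr)\le\varepsilon n.
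$$
Thus $P_k$ is thin, and the stage ends there at the latest.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:finish}

The following lemma is the argument of Forcan~\cite{forcan2026}, with the weights $\sigma_i$ in place of the sizes $s_i$.

\begin{lemma}\label{lem:end}
Every position of stage~\textnormal{(iii)}, up to and including the first one without free external edges, satisfies $I\le0.86b$.
\end{lemma}

\begin{proof}
At the start of the stage, every free external edge $uv$ meets $H$, so $\sigma(u)\sigma(v)\ge1$. No new free external edges appear later. Hence $f_{ij}\le\sigma_i\sigma_j$ for $i\ne j$ throughout the stage. Put
$$
 S=\sum_i\sigma_i^2,\qquad \Phi=\sum_{i<j}f_{ij}\sigma_i\sigma_j\le\frac{S^2}{2}.
$$
The stage starts at a good position. So the starting value $S_0$ of $S$ satisfies
$$
 S_0\le\alpha^2\cdot\frac{4n}{\eta}+\frac{\varepsilon n}{\alpha^2}=\frac n{40}.
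$$
A merge with product $p=\sigma_i\sigma_j$ raises $S$ by $2p$ and raises $I$ by at most $f_{ij}\le p$. By Lemma~\ref{lem:good}, at every moment under consideration,
\begin{equation}
 I\le0.85b+\frac{S-S_0}{2}.
 \label{eq:Iend}
\end{equation}

We show by induction that every position under consideration satisfies
\begin{equation}
 \Phi+S_0S\le\tfrac32S_0^2,\qquad\text{and hence}\qquad S\le\tfrac32S_0.
 \label{eq:endinv}
\end{equation}
This is true at the start. Suppose that it holds and Avoider merges $T_i$ and $T_j$. Then $S_0S$ rises by $2pS_0$, and $\Phi$ rises by at most
$$
 \sigma_j\sum_{k\ne i,j}f_{ik}\sigma_k+\sigma_i\sum_{k\ne i,j}f_{jk}\sigma_k\le2pS\le3pS_0.
$$
Since $2p\le S$, the new value of $S$ is at most $3S_0$. By \eqref{eq:Iend}, at most $0.85b+S_0$ free edges are now internal. Unless the game ends, Enforcer therefore claims at least $0.15b-S_0\ge5S_0$ external edges. Each of them contributes at least $p$ to $\Phi$, because $p$ was minimal and merging does not lower products. So his move lowers $\Phi$ by at least $5pS_0$, and \eqref{eq:endinv} is preserved.

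By \eqref{eq:Iend} and \eqref{eq:endinv}, we have $I\le0.85b+S_0/4\le0.86b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Avoider follows the strategy of Section~\ref{subsec:strategy}, which is possible by Lemma~\ref{lem:thin}. He claims an external edge whenever one is free, and such moves keep his graph a forest. Suppose that he meets a position in which all free edges are internal. This position belongs to stage~(iii), so by Lemma~\ref{lem:end} it has fewer than $b$ free edges. Avoider claims one of them and creates exactly one cycle. Enforcer has to take all the others, and the game is over.
\end{proof}

\section{A potential function for Enforcer}
\label{sec:enforcer}

From now on, $b$ again denotes Enforcer's bias, and \eqref{eq:constants} is no longer in force. We use an auxiliary \textit{game with $\ell$ discards}. It is the strict $(1:b)$ game on $E(K_n)$, except that before any move an adversary may remove free edges from the board, at most $\ell$ in total.

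\subsection{Definition}

Let $\nu=|E(A)|-n+m$ be the number of independent cycles of $A$. It never decreases during the game. For $y\in[0,1]^m$, write $y(v)=y_i$ when $v\in T_i$. Put
$$
 \pi(x)=x+(1-x)\ln(1-x)=\sum_{k\ge2}\frac{x^k}{k(k-1)}\qquad(0\le x\le1),
$$
with $\pi(1)=1$, and define
\begin{equation}
 U=\max_{y\in[0,1]^m}\left(\frac1b\sum_{uv\in F}y(u)y(v)-\sum_i\pi(y_i)\right).
 \label{eq:U}
\end{equation}
Clearly $0\le U\le|F|/b$. Enforcer's potential is $\nu+U$.

Fix a maximizer $y$. Give each free edge the \textit{weight} $w(uv)=y(u)y(v)\in[0,1]$. For $D\subseteq F$, let
$$
 d_i(D)=\frac1b\sum_{v\in T_i}\ \sum_{u:\,uv\in D}y(u).
$$
The derivative in $y_i$ of the expression in \eqref{eq:U} is $d_i(F)+\ln(1-y_i)$. It follows that $y_i<1$ and
\begin{equation}
 a_i:=-\ln(1-y_i)=d_i(F).
 \label{eq:fixed}
\end{equation}
This also holds if $y_i=0$, since the derivative is then both nonnegative and nonpositive.

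\begin{remark}
Equation \eqref{eq:fixed} has the form of the survival equation for inhomogeneous random graphs~\cite{bjr2007}. One may think of $U$ as the number of further independent cycles that Avoider would get from random play. The proof does not use this interpretation.
\end{remark}

\subsection{Preserving the potential over a block of rounds}

\begin{lemma}\label{lem:change}
Fix a position and a maximizer $y$ in it. Suppose that during the next $\tau$ rounds Avoider claims the set $E'$, and that $D\supseteq E'$ is the set of all edges that cease to be free. Then $\nu+U$ increases by at least
$$
 \sum_{e\in E'}w(e)-\frac1b\sum_{e\in D}w(e)-\sum_{i\in\mathcal M}e^{-a_i}d_i(D),
$$
where $\mathcal M$ is the set of at most $2\tau$ indices of old components that meet an edge of $E'$.
\end{lemma}

\begin{proof}
View each new component $Z$ as a set of old indices, and give it the value $z_Z=1-\prod_{i\in Z}(1-y_i)$. Write $z_i=z_Z$ for $i\in Z$, and $z(v)=z_i$ for $v\in T_i$. Then $0\le z_i-y_i\le e^{-a_i}$, and $z_i=y_i$ for $i\notin\mathcal M$. We use $z$ as a test vector in \eqref{eq:U}. From
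$$
 z(u)z(v)\ge y(u)y(v)+\bigl(z(u)-y(u)\bigr)y(v)+\bigl(z(v)-y(v)\bigr)y(u)
$$
and \eqref{eq:fixed}, we get
$$
 \frac1b\sum_{uv\in F\setminus D}z(u)z(v)
 \ge\frac1b\sum_{e\in F\setminus D}w(e)+\sum_i(z_i-y_i)\bigl(a_i-d_i(D)\bigr).
$$
Moreover, $\pi(y_i)=y_i-(1-y_i)a_i$ and $\pi(z_Z)=z_Z-(1-z_Z)\sum_{i\in Z}a_i$. So
$$
 \sum_{i\in Z}\bigl(\pi(y_i)+(z_Z-y_i)a_i\bigr)-\pi(z_Z)=\sum_{i\in Z}y_i-z_Z.
$$
Therefore $U$ increases by at least
$$
 \Gamma-\frac1b\sum_{e\in D}w(e)-\sum_{i\in\mathcal M}e^{-a_i}d_i(D),
 \qquad\text{where}\quad\Gamma=\sum_iy_i-\sum_Zz_Z.
$$
Now add the edges of $E'$ one at a time, starting from $\Gamma=0$. If an edge $e$ joins components with current values $z',z''$, the new value is $z'+z''-z'z''$, so $\Gamma$ rises by $z'z''\ge w(e)$. If $e$ closes a cycle, then $\nu$ rises by $1\ge w(e)$. The lemma follows.
\end{proof}

Enforcer wants to claim edges that are no heavier than Avoider's, and to spread them so that the last sum in Lemma~\ref{lem:change} is small. He achieves both aims by choosing a suitable scale.

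\begin{lemma}\label{lem:block}
Fix $0<\xi<1/4$. Let $n\le b\le2n$ and $\ell=o(n^2)$. From any position of the game with $\ell$ discards, Enforcer can ensure that the final value of $\nu$ is at least the current value of $\nu+U$ minus $9\xi n$.
\end{lemma}

\begin{proof}
Put $J=\lceil1/\xi\rceil$ and $N_j=\lceil\xi^{2(J-j)+1}bn\rceil$ for $0\le j\le J$. As long as $|F|\ge N_J$, Enforcer plays in blocks of rounds.

At the start of a block he fixes a maximizer $y$ and sorts the free edges by weight. Let $F_j$ consist of the $N_j$ lightest edges, and let $w_j$ be the largest weight in $F_j$. Since $0\le w_0\le\cdots\le w_J\le1$, he can choose $j<J$ with $w_{j+1}-w_j\le\xi$. The block will last
$$
 \tau=\lfloor\xi N_{j+1}/b\rfloor=\xi^{2(J-j)}n+O(1)
$$
rounds. Note that $N_j/b=\xi\tau+O(1)$. The game does not end within the block, as $\tau(b+1)+\ell<N_J$.

We claim that some set $D^*\subseteq F_{j+1}$ of $\tau b$ edges satisfies
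\begin{equation}
 \sum_i\max\{d_i(D^*)-2\xi a_i,\,0\}\le1.
 \label{eq:spread}
\end{equation}
Choose $D^*$ uniformly at random. The variable $Y_i=b\,d_i(D^*)$ has mean $\mu_i\le\xi ba_i$. It is a linear combination of negatively correlated indicators with coefficients in $[0,2]$, so its variance is at most $2\mu_i$. If $\mu_i>0$, then
$$
 \max\{Y_i-2\mu_i,\,0\}\le\frac{(Y_i-\mu_i)^2}{4\mu_i},
$$
and the right side has mean at most $1/2$. If $\mu_i=0$, then $Y_i=0$. So the sum in \eqref{eq:spread} has mean at most $n/(2b)\le1$, and a suitable $D^*$ exists.

During the block, Enforcer first claims the free edges of $F_j$, then those of $D^*$, and then arbitrary edges. Let $\ell'$ be the number of discards in the block, and let $E'$ and $D$ be as in Lemma~\ref{lem:change}. If Enforcer claims an edge outside $F_j\cup D^*$, then $D^*\subseteq D$, and so $|D\setminus D^*|\le\tau+\ell'$. Otherwise $|D\setminus D^*|\le N_j+\tau+\ell'$. In both cases,
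$$
 r:=\frac{|D\setminus D^*|}{b}\le\xi\tau+\frac{\ell'}{b}+O(1).
$$
No edge of $F_j$ is free after $\lceil N_j/b\rceil$ rounds. Using also \eqref{eq:spread} and $ae^{-a}\le1/2$, we find
\begin{align*}
 \sum_{e\in E'}w(e)&\ge\tau w_j-\xi\tau-O(1),\\
 \frac1b\sum_{e\in D}w(e)&\le\tau w_{j+1}+r,\\
 \sum_{i\in\mathcal M}e^{-a_i}d_i(D)&\le2\xi\tau+1+2r.
\end{align*}
By Lemma~\ref{lem:change}, the block lowers $\nu+U$ by at most $7\xi\tau+3\ell'/b+O(1)$.

There are at most $n$ rounds, and the number of blocks is bounded in terms of $\xi$. So the total loss is at most $7\xi n+o(n)$. Once $|F|<N_J$, we have $U\le\xi n$. At that moment $\nu$ has the required size.
\end{proof}

\section{Proof of Theorem~\ref{thm:enforcer}}
\label{sec:enforcerproof}

For $b>n$, the initial value of $U$ is zero. Enforcer makes the potential large by isolating one vertex in each of the early rounds.

\begin{lemma}\label{lem:isolate}
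Let $b=(1.07+o(1))n$ and $\ell=o(n^2)$. In the game with $\ell$ discards, Enforcer can force $\nu\ge10^{-9}n$.
\end{lemma}

\begin{proof}
Fix an ordering of $E(K_n)$ with the following property. For every initial segment $G$, of size $x\binom n2$ say, and every $Z\subseteq V$, the number of edges of $G$ inside $Z$ differs from $x\binom{|Z|}2$ by at most $n^{5/3}$. In a random ordering this number is hypergeometric. By Hoeffding's inequality~\cite{hoeffding1963}, each of the at most $n^22^n$ conditions fails with probability at most $2\exp(-n^{4/3})$. So such an ordering exists.

In each of the first $\lfloor n/6\rfloor$ rounds, Enforcer picks a new vertex that is isolated in $A$ and claims all its free edges. He completes his move with the earliest free edges in the ordering. This is possible because $b\ge n$ and each round uses up at most three isolated vertices.

Consider the position after these rounds. Let $W$ be the set of vertices that were not picked. Then $|W|=5n/6+O(1)$, and all edges of $A$ and $F$ lie inside $W$. Let $G$ be the longest initial segment without free edges, and let $|G|=(1-d)\binom n2$. All of Enforcer's edges inside $W$ belong to $G$. So $F$ consists of the edges inside $W$ that are not in $G$, apart from $o(n^2)$ exceptions. Counting $F$ in two ways gives
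$$
 d\cdot\frac{25}{72}=\frac12-\frac{1.07}{6}+o(1),
 \qquad\text{that is,}\qquad d=0.9264+o(1).
$$
Moreover, for any function $y\colon W\to[0,1]$,
\begin{equation}
 \sum_{uv\in F}y(u)y(v)=\frac d2\Bigl(\sum_{v\in W}y(v)\Bigr)^2+o(n^2).
 \label{eq:quasi}
\end{equation}
For indicator functions this follows from the choice of the ordering. In general, average over a random set $Z$ that contains each $v$ independently with probability $y(v)$.

Let $(1/2+h)n$ be the number of isolated vertices of $A$ in $W$, so that $0\le h\le1/3+o(1)$. The number of components in $W$ is $2n/3+\nu+O(1)$. Put $\delta=10^{-3}$. Take $y_i=\delta\min\{s_i,2\}$ for the components in $W$, and $y_i=0$ for the others. Then
\begin{align*}
 \sum_{v\in W}y(v)&=\delta\bigl(\tfrac76-h\bigr)n+O(1),\\
 \sum_iy_i^2&=\delta^2\Bigl(\bigl(\tfrac76-3h\bigr)n+4\nu\Bigr)+O(1).
\end{align*}
The series for $\pi$ shows that $\pi(y_i)\le(1+y_i)y_i^2/2\le1.002\,y_i^2/2$. Also,
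$$
 \bigl(\tfrac76-h\bigr)^2\ge\tfrac76\bigl(\tfrac76-2h\bigr),
 \qquad \frac76\cdot\frac{0.9264}{1.07}>1.01.
$$
Substituting $y$ in \eqref{eq:U} and using \eqref{eq:quasi}, we obtain
$$
 U\ge\frac{\delta^2n}{2}(1.01-1.002)\bigl(\tfrac76-2h\bigr)-3\delta^2\nu-o(n).
$$
Since $\frac76-2h\ge\frac12-o(1)$, this gives $\nu+U\ge2\cdot10^{-9}n-o(n)$. Now apply Lemma~\ref{lem:block} with $\xi=10^{-10}$.
\end{proof}

To pass from many cycles to a minor, Enforcer also prevents short cycles, as in~\cite{hefetz2008,clemens2015}. We use two known results.
\begin{enumerate}[label=\textnormal{(\alph*)}]
 \item (Mader~\cite{mader1967}.) For every $t$ there is $c_t\ge1$ such that every graph with $v\ge1$ vertices and at least $c_tv$ edges has a $K_t$-minor.
 \item (Bednarska and \L uczak~\cite{bl2000}.) For every $k\ge3$ there is $c'_k$ such that, for large $n$ and $q\ge c'_kn^{(k-2)/(k-1)}$, Breaker can prevent Maker from building a cycle of length $k$ in the $(1:q)$ Maker--Breaker game on $E(K_n)$.
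\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:enforcer}]
Enforcer always claims exactly $b$ edges, or all remaining edges if fewer are left. So Avoider ends with at least $\binom n2/(b+1)$ edges. By~(a), we may assume that Avoider never has $c_tn$ edges, and hence that $b>n/(5c_t)$. Put
$$
 n'=\lceil b/1.07\rceil\le n,\qquad \gamma=10^{-9},\qquad
 r=\lceil2c_t/\gamma\rceil,\qquad g=4r+2.
$$
Then $n'=\Theta(n)$. Enforcer fixes a copy of $K_{n'}$ and first claims edges outside it until none is free, completing the last of these moves arbitrarily. At this point only $O(n')$ edges of $K_{n'}$ have been taken. He regards them as discarded.

From now on, he marks one edge from each move of Avoider and regards Avoider's other edges as discarded. Let $A^*$ be the graph of marked edges on the $n'$ vertices. In each round, Enforcer spends $q=o(n')$ edges on following the strategies in~(b) against $A^*$ for all $3\le k\le g$ simultaneously. If a requested edge is no longer free, he takes an arbitrary edge instead. This does no harm, since the requested edge can never enter $A^*$. He regards these $q$ edges as discarded too.

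There are $O(n')$ rounds, so $o(n'^2)$ edges are discarded in total. With his other $b-q=(1.07+o(1))n'$ edges, Enforcer follows Lemma~\ref{lem:isolate} on $K_{n'}$. At the end, $A^*$ has girth greater than $g$ and at least $\gamma n'$ independent cycles.

Delete the components of $A^*$ that are trees. Each remaining component has more than $g$ vertices. Choose a maximal set of centers at pairwise distance greater than $r$. Assign each vertex to a nearest center, breaking ties by a fixed order of the centers. Each class is connected and has radius at most $r$. It contains the ball of radius $\lfloor r/2\rfloor$ about its center, so it has at least $r/2$ vertices. By the girth condition, each class induces a tree, and two classes are joined by at most one edge.

Contracting the classes therefore gives a simple graph with the same number of independent cycles. It has at most $2n'/r$ vertices and at least $\gamma n'\ge c_t\cdot2n'/r$ edges. By~(a), it has a $K_t$-minor, and so does Avoider's graph.
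\end{proof}

\appendix
\section{Keeping a forest in the strict game}
\label{sec:forest}

Clemens et al.~\cite{clemens2015} showed that, for some bias between $200n\ln n$ and $201n\ln n$, Avoider can avoid all cycles in the strict game. Their divisibility argument can be combined with our strategy. Let $b_0=\lceil1.94n\rceil$. We show that, for large $n$, Avoider can keep a forest to the end of the strict $(1:b)$ game for some $b\in\{b_0,\ldots,b_0+8\}$.

For $b$ in this range, write $\binom n2=q_b(b+1)+r_b$ with $0\le r_b\le b$. Then $0.257n\le q_b\le0.258n$. If $r_b\ge q_b$, then $r_{b+1}=r_b-q_b$. This cannot happen eight times in a row, as $8\cdot0.257n>b_0$. So $r_b<q_b$ for some $b\le b_0+7$, and then
$$
 r_{b+1}=b+2+r_b-q_b\ge1.68n>0.86b_0.
$$
In the strict game with bias $b+1$, every position has at least $r_{b+1}$ free edges. By Lemmas~\ref{lem:good}, \ref{lem:thin} and~\ref{lem:end}, at most $0.86b_0$ of them are internal. Hence Avoider always has an external edge to claim.

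\end{document}
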